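\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Pic}{Pic}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\proj{\mathbb{P}}
\def\sys{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\HH{\mathrm{HH}}
\def\NC{\mathrm{NC}}

\begin{document}

\title[Reduction to the plane for fat points on surfaces]
{Reduction to the plane for linear systems with fat points on K3 surfaces
and on surfaces in $\proj^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound linear systems with $r$ fat points on a general K3 surface by
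systems of plane curves with $r+9$ fat points. We deduce that the
Hirschowitz--Harbourne Conjecture, even in its weak form, determines the nef
cone of every very general blow-up of a very general K3 surface, or surface
in $\proj^3$, of degree at least four. In its full form it implies the
De Volder--Laface Conjecture for $|dH|$ on K3 surfaces of degree at least
six, apart from $2d-1$ values of the virtual dimension. The plane conjecture
itself is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and write $\N=\{0,1,2,\dots\}$. For
$m=(m_1,\dots,m_r)$ we put $\|m\|=(m_1^2+\dots+m_r^2)^{1/2}$. ``Very
general'' means outside a countable union of proper closed subsets.

\begin{definition}
Let $M$ be a line bundle on a smooth projective surface $Y$, let
$m\in\N^r$, and let $p=(p_1,\dots,p_r)$ be distinct points of $Y$. Put
$$\sys_M(m;p):=\{s\in H^0(Y,M)\mid \operatorname{mult}_{p_i}s\ge m_i
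\text{ for } i=1,\dots,r\},$$
$$h(M;m):=\min_p\dim_{\C}\sys_M(m;p),\qquad
v(M;m):=\chi(M)-\sum_{i=1}^r\binom{m_i+1}{2}.$$
We call $v(M;m)$ the \emph{virtual dimension} of the system $(M;m)$.
\end{definition}

All dimensions are those of vector spaces. The minimum is attained at general
points. If $H^2(Y,M)=0$, as will always be the case, then
$h(M;m)\ge\max\{v(M;m),0\}$.

\begin{definition}
The system $(M;m)$ is \emph{non-special} if $h(M;m)=\max\{v(M;m),0\}$, and
\emph{special} otherwise.
\end{definition}

A \emph{polarized K3 surface of degree $2n$} is a K3 surface $S$ with a
primitive ample class $H$ such that $H^2=2n$. These pairs have an irreducible
moduli space, and a very general one has $\Pic S=\Z H$ (see \cite{Huy}).
Recall that $\chi(dH)=nd^2+2$.

\section{The Hirschowitz--Harbourne Conjecture and its analogues}

Let $X_s$ be the blow-up of $\proj^2$ at $s$ very general points. A
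\emph{$(-1)$-curve} is a smooth rational curve of self-intersection $-1$. We
identify a system of plane curves with $s$ fat points with its class on
$X_s$. The following conjecture goes back to \cite{Har,Hir}.

\begin{conjecture}[$\HH(s)$]
A non-empty system $L$ of plane curves with $s$ general fat points is special
if and only if $L\cdot E\le-2$ for some $(-1)$-curve $E\subset X_s$.
\end{conjecture}

Its weak form is known as the $(-1)$-curves conjecture, see \cite{dF}.

\begin{conjecture}[$\NC(s)$]
Every irreducible curve of negative self-intersection on $X_s$ is a
$(-1)$-curve.
\end{conjecture}

It is well known that $\HH(s)$ implies $\NC(s)$. Indeed, any other negative
curve $\Gamma$ would meet all $(-1)$-curves non-negatively. It would then be
non-special with $h^0=1$, so $\Gamma^2=K\cdot\Gamma<0$, and adjunction would
make it a $(-1)$-curve after all.

De Volder and Laface \cite{DL1} proposed the following analogue.

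\begin{conjecture}[De Volder--Laface]\label{dvl}
On a general polarized K3 surface of degree $2n$, the only special systems
$(dH;m)$ with $d\ge1$ and all $m_i\ge1$ are those with $d\ge2$ and either
$n=2$, $m=(2d)$, or $n=1$, $m=(d,d)$.
\end{conjecture}

In the plane, Dumnicki \cite{Dum} used diagram cutting to settle equal
multiplicities up to $42$, after the degeneration method of Ciliberto and
Miranda \cite{CM}. Nagata's conjecture, and the maximality of Seshadri
constants at sufficiently many points of any surface, were recently proved by
OpenAI \cite{O1,O2}; see also \cite{Ito}. On K3 surfaces, De Volder and Laface
\cite{DL2} used plane systems to reduce the case of $4^a9^b$ points of equal
multiplicity to the case of one point. Huizenga \cite{Hui} treated small
multiplicities on surfaces in $\proj^3$. Rollenske \cite{Rol} and Cao
\cite{Cao} obtained maximal Seshadri constants at few points on certain K3
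surfaces and on very general complete intersections.

The results below allow any number of points and any multiplicities. Theorem
\ref{compare} compares a system on a general K3 surface with an explicit
system of plane curves having nine more base points. It is unconditional.

Theorems \ref{nef} and \ref{window} are its consequences, and they assume the
plane conjectures. Theorem \ref{nef} determines the nef cones of very general
blow-ups of K3 surfaces and of surfaces in $\proj^3$. Theorem \ref{window}
gives Conjecture \ref{dvl} in degrees $2n\ge6$ whenever the virtual dimension
lies outside $[2-d,d]$.

The degeneration we use is of a classical kind. Unions of two rational
surfaces along an elliptic curve were smoothed by Friedman \cite{Fri} and
applied, for example, in \cite{CLM}. Blow-ups of the plane along a cubic
appear as limits of K3 surfaces in the work on du Val curves \cite{ABFS}. What
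matters for us is that the whole volume can be put on one component, that this
component can be a \emph{very general} $X_9$, and that no $(-1)$-curve then
obstructs (Lemma \ref{hodge}).

\section{Plane systems that no $(-1)$-curve obstructs}\label{plane}

Put $X:=X_9$. Let $C\subset X$ be the strict transform of the cubic through
the nine points. It is a smooth elliptic curve, $C=-K_X$ and $C^2=0$. We
regard $X_{r+9}$ as the blow-up of $X$ at $r$ very general points, with
exceptional curves $E_1,\dots,E_r$, and we do not distinguish a class on $X$
from its pull-back.

\begin{definition}
A class $A\in\Pic X$ is \emph{long} if $A\cdot C>0$ and
$A^2\ge(A\cdot C)^2$.
\end{definition}

\begin{lemma}\label{hodge}
Let $A$ be long, and let $m_1,\dots,m_r\ge0$ be real numbers with
$\|m\|^2\le A^2$. Then $N=A-\sum m_iE_i$ satisfies $N\cdot E\ge0$ for every
$(-1)$-curve $E\subset X_{r+9}$.
\end{lemma}

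\begin{proof}
This is clear if $E$ is one of $E_1,\dots,E_r$. Otherwise
$E=D-\sum e_iE_i$ with $D\in\Pic X$ and $e\in\N^r$. Put
$$a=\sqrt{A^2},\qquad b=A\cdot C,\qquad t=D\cdot C,\qquad x=\|e\|.$$
From $E^2=K\cdot E=-1$ we get
$$D^2=x^2-1,\qquad t=1+\sum e_i\ge1+x.$$
The class $tA-bD$ is orthogonal to the non-zero isotropic class $C$. By the
Hodge index theorem its square is at most $0$, that is,
$$2tb\,A\cdot D\ge t^2a^2+b^2(x^2-1).$$
By Cauchy--Schwarz, $\sum m_ie_i\le ax$. Hence
$$2tb\,N\cdot E\ge t^2a^2+b^2(x^2-1)-2tbax=(ta-bx)^2-b^2.$$
The right-hand side is non-negative, because $a\ge b$ gives
$ta-bx\ge(1+x)b-bx=b$.
\end{proof}

\begin{proposition}\label{long}
Let $A$ be long and let $m\in\N^r$.
\begin{enumerate}
\item If $\NC(r+9)$ holds and $h(A;m)>0$, then $\|m\|^2\le A^2$.
\item If $\HH(r+9)$ holds, then $(A;m)$ is non-special.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A^2>0$ and $A\cdot C>0$, the class $A$ lies in the positive cone. So
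its degree as a plane class is positive, and in particular $H^2(X,A)=0$.

(1) We may assume $m\ne0$. Put $a=\sqrt{A^2}$ and
$$N=A-\frac{a}{\|m\|}\sum m_iE_i.$$
This class has square zero and positive degree. By the Hodge index theorem it
is non-negative on every curve of non-negative self-intersection. By
$\NC(r+9)$ and Lemma \ref{hodge} it is non-negative on all other irreducible
curves, so it is nef. The class $A-\sum m_iE_i$ is effective, hence
$$0\le N\cdot\Big(A-\sum m_iE_i\Big)=a^2-a\|m\|.$$

(2) An empty system is non-special, so let $h(A;m)>0$. As $\HH(r+9)$ implies
$\NC(r+9)$, part (1) gives $\|m\|^2\le A^2$. By Lemma \ref{hodge}, the class
$A-\sum m_iE_i$ meets every $(-1)$-curve non-negatively. In particular all its
$r+9$ multiplicities are non-negative, and $\HH(r+9)$ says that it is
non-special.
\end{proof}

We need one long class in each even degree.

\begin{definition}
Let $\ell\in\Pic X$ be the class of a line, and let $G_1,\dots,G_9$ be the
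exceptional curves of $X$. For $k\ge1$ put
$$A_{2k}:=kC+\ell-G_1,\qquad A_{2k+1}:=(k+1)C+G_8+G_9.$$
\end{definition}

A direct computation gives
\begin{equation}\label{numbers}
A_n^2=2n,\qquad A_n\cdot C=2\qquad(n\ge2).
\end{equation}
Thus $dA_n$ is long for all $d\ge1$ and $n\ge2$. The class $dA_n-C$ has
square $2nd^2-4d$ and degree $2d$ on $C$, so it is long when $(n-2)d\ge2$.

\section{Reduction to the plane}

Fix $n\ge2$ and write $A=A_n$. The bundle $A|_C$ has degree $2$, so it defines
a double cover $C\to\proj^1$. For $d\ge1$ let
$$I_d\subset H^0(C,dA|_C)$$
be the pull-back of $H^0(\proj^1,\OO(d))$. It is a subspace of dimension $d+1$
in a space of dimension $2d$.

Choose a line bundle $B$ of degree $2$ on $C$ that is not isomorphic to
$A|_C$. The pair $(A|_C,B)$ embeds $C$ in $\proj^1\times\proj^1$ as a curve of
bidegree $(2,2)$. Choose eight distinct points $q_j\in C$ with
$$\OO_C(q_1+\dots+q_8)\cong(A|_C\otimes B)^{\otimes2}\otimes N_{C/X}.$$
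Let $X'$ be the blow-up of $\proj^1\times\proj^1$ at these points, with
exceptional curves $Q_j$. Let $F,F'\in\Pic X'$ be the classes of the two
rulings, so that $F|_C\cong A|_C$ and $F'|_C\cong B$. The strict transform of
$C$ is anticanonical on $X'$, and
\begin{equation}\label{dss}
N_{C/X}\otimes N_{C/X'}\cong\OO_C.
\end{equation}

Let $V=X\cup_CX'$ be the transversal union. It has trivial dualizing sheaf,
$h^1(\OO_V)=0$ and $h^2(\OO_V)=1$. By \eqref{dss} it is a d-semistable K3
surface of type II in the sense of \cite{Fri}. The bundles $A$ and $F$ glue to
a line bundle $\mathcal H$ on $V$.

We use the following result.

\begin{theorem}[{Friedman \cite[Theorem 5.10]{Fri}}]\label{friedman}
The Kuranishi space of $V$ has a smooth component $T$ of dimension $20$. The
locally trivial deformations of $V$ that remain d-semistable form a smooth
divisor $\Delta\subset T$. The fibres over $T\setminus\Delta$ are smooth K3
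surfaces.
\end{theorem}

\begin{lemma}\label{smoothing}
The pair $(V,\mathcal H)$ is the central fibre of a proper flat family of
pairs $(S_t,H_t)$ over a disc such that, for $t\ne0$, the surface $S_t$ is a
smooth K3 surface, $H_t$ is primitive, $H_t^2=2n$ and $H^0(S_t,-H_t)=0$.
\end{lemma}

\begin{proof}
Let $\pi:\mathcal V\to T$ be the family of Theorem \ref{friedman}. Shrink $T$
so that it is Stein and $c_1(\mathcal H)$ extends to a class
$\gamma\in H^2(\mathcal V,\Z)$. All fibres have $h^1(\OO)=0$ and
$h^2(\OO)=1$. Hence $R^2\pi_*\OO$ is a line bundle whose formation commutes
with base change. After trivializing it, the image of $\gamma$ becomes a
holomorphic function $\varphi$ on $T$. By the exponential sequence,
$\varphi$ vanishes at a point exactly when $\gamma$ is the class of a line
bundle on the fibre over that point. In particular $\varphi(0)=0$.

We claim that $\varphi$ does not vanish identically on $\Delta$. Glue $X$ and
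$X'$ along $C$ by a small translation $\tau\ne0$. Both normal bundles have
degree $0$, so \eqref{dss} still holds, and the new surface is a fibre over a
point of $\Delta$. A line bundle of class $\gamma$ on it would restrict to $A$
on $X$ and to $F$ on $X'$, since both surfaces are rational. This would force
$\tau^*(A|_C)\cong A|_C$, that is $2\tau=0$, which is false. The claim
follows.

So the hypersurface germ $\{\varphi=0\}$ is not contained in $\Delta$, and it
contains the image of a disc that meets $\Delta$ only at the origin. Pull the
family back to this disc. The image of $\gamma$ in $H^2(\OO)$ of the new total
space is zero, so $\gamma$ is the class of a line bundle there. This bundle
restricts to $\mathcal H$ on $V$, because $H^1(\OO_V)=0$. We obtain the
pairs $(S_t,H_t)$, and $H_t^2=A^2+F^2=2n$.

The class $\alpha=F'-Q_1-Q_2$ on $X'$ has degree $0$ on $C$. By
Mayer--Vietoris, there is a class in $H^2(V,\Z)$ that restricts to $0$ on $X$
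and to $\alpha$ on $X'$. Its image in $H^2(S_t,\Z)$ has intersection number
$\alpha\cdot F=1$ with $H_t$. Thus $H_t$ is primitive.

Finally, $C$ is nef on both components, and $-A$ and $-F$ have negative degree
on it. So $H^0(V,\mathcal H^{-1})=0$, and by semicontinuity
$H^0(S_t,-H_t)=0$ after shrinking the disc.
\end{proof}

\begin{theorem}\label{compare}
Let $n\ge2$, $d\ge1$, $m\in\N^r$, and let $p_1,\dots,p_r\in X\setminus C$ be
distinct points. For a general polarized K3 surface $(S,H)$ of degree $2n$,
$$h(dH;m)\le\dim\{s\in\sys_{dA_n}(m;p)\mid s|_C\in I_d\}.$$
In particular, $h(dH;m)\le h(dA_n;m)$.
\end{theorem}

\begin{proof}
Call the right-hand side $\delta$. A section of $\mathcal H^{d}$ is a pair of
sections of $dA$ and $dF$ that agree on $C$. Restriction maps $H^0(X',dF)$
isomorphically onto $I_d$. Hence $\delta$ is the dimension of the space of
sections of $\mathcal H^d$ with multiplicity at least $m_i$ at each $p_i$.

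The family of Lemma \ref{smoothing} is smooth at the points $p_i$, so they
extend to disjoint sections over a smaller disc. The fat points along these
sections form a flat family. Semicontinuity gives $h(dH_t;m)\le\delta$ for
small $t\ne0$.

Fix such a $t$. A very general small deformation $(S',H')$ of $(S_t,H_t)$ has
$\Pic S'=\Z H'$, because $H_t$ is primitive. As $H'^2>0$, one of $\pm H'$ is
ample, and hence effective. By semicontinuity $H^0(S',-H')=0$ and
$h(dH';m)\le\delta$. So $(S',H')$ is a polarized K3 surface of degree $2n$
satisfying the required inequality. The inequality is a Zariski open condition
on an irreducible moduli space, so it holds for a general $(S,H)$.
\end{proof}

Surfaces in $\proj^3$ reduce in turn to K3 surfaces.

\begin{proposition}\label{project}
Let $n\ge2$, $d\ge1$ and $m\in\N^r$, and let $(S,H)$ be a very general
polarized K3 surface of degree $2n$. Let $\Sigma_e\subset\proj^3$ be a general
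surface of degree $e$. Then
\begin{align*}
h(\OO_{\Sigma_{2n}}(d);m)&\le h(dH;m),\\
h(\OO_{\Sigma_{2n-1}}(d);m)&\le h(dH;d,m_1,\dots,m_r)\qquad\text{if } n\ge3.
\end{align*}
\end{proposition}

\begin{proof}
Since $\Pic S=\Z H$ and $H^2\ge4$, the class $H$ embeds $S$ in $\proj^{n+1}$
\cite{SD}. In the first case put $Y=S$ and $M=H$.

In the second case let $Y$ be the blow-up of $S$ at a general point, with
exceptional curve $E_0$, and put $M=H-E_0$. Then $M$ is base point free and
defines the projection from that point. This projection is birational, by the
trisecant lemma applied to a general hyperplane section of $S$, which is a
non-degenerate curve in $\proj^n$ with $n\ge3$.

In both cases, composing with a general linear projection gives a birational
morphism $f:Y\to\Sigma\subset\proj^3$ with $f^*\OO(1)=M$ and
$\deg\Sigma=M^2$. Take general points $p_1,\dots,p_r\in Y$. Then $f$ is an
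isomorphism over a neighbourhood of each $f(p_i)$. Therefore $f^*$ embeds the
space of sections of $\OO_\Sigma(d)$ with multiplicities at least $m_i$ at
$f(p_i)$ into $\sys_{dM}(m;p)$.

The surfaces of degree $M^2$ with $r$ distinct marked smooth points form an
irreducible family containing $(\Sigma,f(p_1),\dots,f(p_r))$. Semicontinuity
in this family finishes the proof.
\end{proof}

\section{Systems with arbitrary multiplicities}

\begin{theorem}\label{nef}
Let $(S,H)$ be a very general polarized K3 surface of degree $e\ge4$, or a
very general surface of degree $e\ge4$ in $\proj^3$ with its hyperplane class.
Assume $\NC(r+9)$ if $e$ is even, and $\NC(r+10)$ if $e$ is odd. Let
$\widetilde S$ be the blow-up of $S$ at $r$ very general points, with
exceptional curves $E_1,\dots,E_r$. Then the $E_i$ are the only irreducible
curves of negative self-intersection on $\widetilde S$, and the nef cone of
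$\widetilde S$ is
$$\Big\{tH-\sum w_iE_i\;\Big|\;t\ge0,\ w_i\ge0,\ \sum w_i^2\le et^2\Big\}.$$
\end{theorem}

\begin{proof}
We have $\Pic S=\Z H$; for surfaces in $\proj^3$ this is the
Noether--Lefschetz theorem. So an irreducible curve $\Gamma$ other than the
$E_i$ has class $dH-\sum m_iE_i$ with $d\ge1$ and $m\in\N^r$. There are
countably many such classes, and the surface and the points are very general.
Hence $h(dH;m)>0$ on a general surface of the family. We claim that
\begin{equation}\label{ineq}
\|m\|^2\le ed^2.
\end{equation}

If $e=2n$, then Theorem \ref{compare}, preceded by Proposition \ref{project}
when $S\subset\proj^3$, gives $h(dA_n;m)>0$. Proposition \ref{long}(1) and
\eqref{numbers} give \eqref{ineq}.

If $e=2n-1$, then $S\subset\proj^3$ and $n\ge3$. The same results give
$h(dA_n;d,m_1,\dots,m_r)>0$. Proposition \ref{long}(1), applied with $r+1$
points, gives $d^2+\|m\|^2\le2nd^2$, which is again \eqref{ineq}.

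Inequality \eqref{ineq} says that $\Gamma^2\ge0$. For a class in the displayed
cone it gives
$$\Big(tH-\sum w_iE_i\Big)\cdot\Gamma\ge etd-\|w\|\,\|m\|\ge0.$$
Such a class is also non-negative on each $E_i$, so it is nef. Conversely, a
nef class has non-negative square and is non-negative on $H$ and on the $E_i$,
so it lies in the displayed cone.
\end{proof}

\begin{theorem}\label{window}
Assume $\HH(r+9)$. Let $n\ge2$, $d\ge1$, $m\in\N^r$, let $(S,H)$ be a general
polarized K3 surface of degree $2n$, and put $v=v(dH;m)$.
\begin{enumerate}
\item We have $h(dH;m)\le\max\{v+d-1,0\}$. In particular, $(dH;m)$ is
non-special if $v\le1-d$.
\item If $n\ge3$ and $v\ge d+1$, then $(dH;m)$ is non-special.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A=A_n$. Riemann--Roch and \eqref{numbers} give
$\chi(dA)=nd^2+d+1$ and $\chi(dA-C)=nd^2-d+1$. Since $\chi(dH)=nd^2+2$,
$$v(dA;m)=v+d-1,\qquad v(dA-C;m)=v-d-1.$$

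(1) The class $dA$ is long, so $(dA;m)$ is non-special by Proposition
\ref{long}(2). Now apply Theorem \ref{compare}.

(2) For $d=1$ this follows from (1), so let $d\ge2$. Then $(n-2)d\ge2$, and
$dA-C$ is long as well. For general points $p$, Proposition \ref{long}(2)
gives
$$\dim\sys_{dA}(m;p)=v+d-1,\qquad\dim\sys_{dA-C}(m;p)=v-d-1.$$
The points do not lie on $C$, so the second space is the kernel of the
restriction map
$$\sys_{dA}(m;p)\longrightarrow H^0(C,dA|_C).$$
This map therefore has rank $2d$, and it is onto. The preimage of $I_d$ has
dimension $(v-d-1)+(d+1)=v$. Theorem \ref{compare} gives $h(dH;m)\le v$.
\end{proof}

\section{Closing remarks}

\begin{remark}
This paper falls short of the main problem. It proves no new case of
$\HH(s)$ or $\NC(s)$, and Theorems \ref{nef} and \ref{window} are conditional
on them. Read in the other direction, Theorem \ref{nef} says that a single
non-exceptional negative curve on one of the surfaces $\widetilde S$ would
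disprove both plane conjectures.
\end{remark}

\begin{remark}
The range $2-d\le v\le d$ remains open even under $\HH(r+9)$. To close it for
$n\ge3$, it would be enough to show that, for general $p$, the image of
$\sys_{dA_n}(m;p)$ in $H^0(C,dA_n|_C)$ meets $I_d$ in the smallest possible
dimension. We do not know how to deduce this from the plane conjecture.
\end{remark}

\begin{example}
On a quartic surface, the system $(dH;2d)$ contains $d$ times the tangent
plane section, and its virtual dimension is $2-d$. So the bound
$\max\{v+d-1,0\}=1$ of Theorem \ref{window}(1) is attained for every $d$.
\end{example}

\end{document}
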